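\documentclass[a4paper]{amsart}
\usepackage{fullpage,amssymb,booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Pos}{\mathcal{P}}
\newcommand{\Gbar}{\overline{G}}
\newcommand{\Wbar}{\overline{W}}
\newcommand{\Dbar}{\overline{\Delta}}
\newcommand{\hD}{\widehat{D}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tD}{\widetilde{D}}
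\newcommand{\tE}{\widetilde{E}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\III}{\mathrm{III}}

\title{Counting orbits of $(-2)$-curves on Enriques surfaces in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We count the orbits of smooth rational curves under the automorphism group of an Enriques surface in arbitrary characteristic. In characteristic two the formula of Brandhorst and Gonz\'alez-Alonso acquires eleven new terms. Apart from four families in characteristic two, there are at most seven orbits, and this bound is attained in every characteristic.
\end{abstract}
\maketitle

\section{Introduction}
Let $Y$ be an Enriques surface over an algebraically closed field $k$. It may contain infinitely many smooth rational curves, but by the cone conjecture, now known in all characteristics \cite{BMS}, they fall into finitely many orbits under $\Aut(Y)$. Brandhorst and Gonz\'alez-Alonso \cite{BG} counted these orbits when $\operatorname{char}k\neq2$. We remove this hypothesis and find the largest possible number of orbits.

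Let $S_Y$ be the numerical lattice of $Y$, let $\R(Y)\subseteq S_Y$ be the set of classes of smooth rational curves, and let $W(Y)$ be the group generated by their reflections. Write $\Aut^*(Y)$ for the image of $\Aut(Y)$ in $O(S_Y)$ and put $G_Y=W(Y)\rtimes\Aut^*(Y)$. The count depends on two finite objects. One is the \emph{Vinberg group} $\Gbar_Y$, the image of $G_Y$ in $O(S_Y\otimes\FF_2)$. The other is the image $\Dbar(Y)\subseteq S_Y\otimes\FF_2$ of
\[\Delta(Y)=W(Y)\cdot\R(Y).\]
It is a graph, in which $a$ and $b$ are adjacent if $a.b=1$. In characteristic not two it is the graph of the Nikulin root invariant \cite[\S3]{BG}.

For a sublattice $M\subseteq S_Y$ let $\Dbar(M)$ be the set of classes modulo $2S_Y$ of its $(-2)$-vectors. Write $S_Y=U\oplus E_8$ and let $f\in U$ be primitive and isotropic. We give names to the following sets and to their images under $O(S_Y\otimes\FF_2)$.
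\begin{itemize}
\item The \emph{finite types} $A_n$, $D_n$ $(n\le9)$ and $E_6,E_7,E_8$ are the sets $\Dbar(M)$ for a primitive root sublattice $M$ of that name. The finite types $A_7'$ and $D_8'$ come from imprimitive copies of $A_7$ and $D_8$. They are called $(A_7,\ZZ/2\ZZ)$ and $(D_8,\ZZ/2\ZZ)$ in \cite{BG}.
\item The \emph{affine types} $\hD_4,\dots,\hD_8$ and $\hE_6,\hE_7,\hE_8$ are the sets $\Dbar(\ZZ f\oplus R)$ for $R=D_n$ or $E_n$ in $E_8$.
\item The \emph{hyperbolic types} $T_6,T_7,T_8$ are the sets $\Dbar(U\oplus E_n)$.
\end{itemize}

\begin{proposition}\label{prop:types}
Every connected component of $\Dbar(Y)$ is of finite, affine or hyperbolic type. There is a component which is not of finite type if and only if $Y$ has a non-reduced half-fiber. Each of the eleven affine and hyperbolic types occurs in characteristic two.
\end{proposition}

We attach a weight $w(\sigma)$ to each type.
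\begin{center}
\begin{tabular}{cll}
\toprule
$w(\sigma)$ & finite types & affine and hyperbolic types\\
\midrule
$1$ & $A_1,\dots,A_9,\ A_7',\ D_4,\dots,D_8,\ E_6$ & \\
$2$ & $D_8',\ D_9,\ E_7$ & $\hD_4,\ \hD_5$\\
$3$ & & $\hD_6,\ \hD_7,\ \hE_6$\\
$4$ & $E_8$ & $T_6$\\
$6$ & & $\hD_8,\ \hE_7$\\
$10$ & & $\hE_8,\ T_7,\ T_8$\\
\bottomrule
\end{tabular}
\end{center}

\begin{theorem}\label{thm:main}
Let $Y$ be an Enriques surface over an algebraically closed field of any characteristic, and let $\sigma$ be a connected component of $\Dbar(Y)$. The smooth rational curves whose class modulo $2$ lies in a $\Gbar_Y$-translate of $\sigma$ form exactly $w(\sigma)$ orbits under $\Aut(Y)$. Hence
\[\#\bigl(\R(Y)/\Aut(Y)\bigr)=\sum_\sigma w(\sigma),\]
where $\sigma$ runs through the connected components of $\Dbar(Y)$ modulo $\Gbar_Y$.
\end{theorem}

\begin{remark}
The weights of the finite types are those of \cite{BG}. So the formula given there holds unchanged if all half-fibers of $Y$ are reduced, for instance if $Y$ is a surface in characteristic two whose canonical cover is \'etale.
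\end{remark}

In characteristic not two, \cite{BG} bounds the number of orbits by $\rho-10\le12$, where $\rho$ is the Picard number of the K3 cover. The optimal uniform bound is as follows. We use the names of \cite{KKM} for dual graphs of $(-2)$-curves.

\begin{corollary}\label{cor:bound}
An Enriques surface has at most $7$ orbits of smooth rational curves, with the following exceptions in characteristic two. The surfaces with dual graph $\tE_8$, $\tD_8$ or $\tE_7+\tA_1^{(1)}$ have $10$ orbits, and those with dual graph $\tE_7+\tA_1^{(2)}$ have $11$. In every characteristic there is an Enriques surface, over a suitable algebraically closed field, with exactly $7$ orbits.
\end{corollary}

The closest earlier work is \cite{BG}. It was preceded by the case of a general nodal surface, due to Cossec and Dolgachev \cite{CD}, and by the computations of Brandhorst and Shimada \cite{BS}. From \cite{BG} we take the form of the answer and the idea of studying induced chambers modulo the $2$-congruence subgroup. That this subgroup lies in $G_Y$ also in characteristic two is a theorem of Brandhorst, Martin and Schnieders \cite{BMS}, and it is our starting point. We further use the surfaces with finite automorphism group of Kond\=o \cite{Ko} and Katsura--Kond\=o--Martin \cite{KKM}, and the work of Katsura and Sch\"utt \cite{KS} on quasi-elliptic Enriques surfaces. Our way of moving inside a mirror is modeled on the description of reflection centralizers by Brink \cite{Br} and Allcock \cite{Al}. We do not use the main theorem of \cite{BG}, and we obtain a new proof of it.

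\subsection*{Outline}
Section~\ref{sec:types} classifies the possible components $\sigma$. In Section~\ref{sec:plates} we attach to $\sigma$ a set $\Omega(\sigma)$, defined in terms of the lattice alone, of which the set of orbits over $\sigma$ is a quotient. For twelve types, $\Omega(\sigma)$ can be read off from a finite Coxeter diagram (Section~\ref{sec:finite}). Every other type is contained in one of these twelve, and in Section~\ref{sec:orbits} we treat it by erasing mirrors. For $\hD_8$ and $\hE_7$ the lattice has symmetries which would merge orbits, and geometry is needed to see that no automorphism induces them. Section~\ref{sec:bound} contains the examples and the bound.

\section{Preliminaries and Notation}
Groups act from the left, root lattices are negative definite, and a root is a vector of square $-2$.

\subsection{The Vinberg lattice}
Let $L=E_{10}=U\oplus E_8$, let $\Pos$ be its positive cone and $O^+(L)$ the stabilizer of $\Pos$. A \emph{cusp} is a primitive isotropic vector in the closure of $\Pos$. The space $V=L/2L$ carries the quadratic form $q(\bar x)=x^2/2 \bmod 2$. We call $a\in V$ \emph{anisotropic} if $q(a)=1$ and \emph{singular} otherwise. An anisotropic vector defines the isometry $s_a(y)=y+(y.a)a$.

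The group $O^+(L)$ is transitive on roots and on cusps, and it maps onto $O(V)$. Let $G_0$ be the kernel. By Witt's theorem, any isometry between subspaces of $V$ extends to $V$. Orthogonal roots have distinct classes in $V$, because $L$ is even. For $n=6,7,8$, every anisotropic vector of $E_n/2E_n$ outside the radical of the bilinear form is the class of a root. The same holds for $U\oplus E_n$: if one coordinate in $U$ equals $1$, the other can be adjusted to make the square $-2$.

The following lemma is well known.

\begin{lemma}\label{lem:G0}
Two roots, or two cusps, with the same class in $V$ are equivalent under $G_0$.
\end{lemma}
\begin{proof}
We have to show that the stabilizer of the vector maps onto the stabilizer of its class. For a cusp, the latter is generated by Eichler transformations and $O(E_8/2E_8)$, and these lift. For a root $r\in E_8$, it is an extension of $\mathrm{Sp}(\bar r^\perp/\bar r)$ by $\langle s_{\bar r}\rangle$, so it is generated by the $s_b$ with $b\in\bar r^\perp$. If $b\ne\bar r$, then $b$ is the class of a root in $r^\perp=U\oplus E_7$. Finally $s_{\bar r}$ lifts to $s_r\circ(\id_U\oplus-\id_{E_8})$, which fixes $r$.
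\end{proof}

\subsection{Chambers}
A set $\Sigma\subseteq V$ of anisotropic vectors is \emph{closed} if $a,b\in\Sigma$ and $a.b=1$ imply $a+b\in\Sigma$. The orbits of $\Wbar(\Sigma)=\langle s_a\mid a\in\Sigma\rangle$ on $\Sigma$ are its connected components. Let $\Delta_\Sigma$ be the set of all roots with class in $\Sigma$, let $W_\Sigma$ be its Weyl group, and put $G_\Sigma=G_0W_\Sigma$.

We use the standard theory of hyperbolic reflection groups \cite{Vi}. The mirrors $H_r=r^\perp\cap\Pos$ with $r\in\Delta_\Sigma$ cut $\Pos$ into \emph{$\Sigma$-chambers}, which $W_\Sigma$ permutes simply transitively. Fix a closed chamber $C$. Let $\Pi$ be its set of simple roots, and let $A_\Sigma$ be its stabilizer in $G_\Sigma$. We regard $\Pi$ as a graph with $r.t\geq0$ edges between $r\ne t$, and write $C_r$ for the relative interior of the facet $C\cap H_r$. If $r.t\in\{0,1\}$, the facets of $r$ and $t$ meet in a face of codimension two.

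Let $f$ be a cusp in the closure of $C$. The set $\Delta_\Sigma\cap f^\perp$ maps onto $\Sigma\cap\bar f^\perp$ and is stable under adding $2f$. It is therefore an affine root system, and $\Pi\cap f^\perp$ is a disjoint union of affine Dynkin diagrams. Every affine diagram $F\subseteq\Pi$ arises in this way, and its null root is $mf$ with $m=m(F)\in\{1,2\}$. If $M$ is spanned by $F$ minus a vertex of multiplicity one, then the root system of $F$ has image
\begin{equation}\label{eq:image}
\Dbar(M)\quad\text{if }m=2,\qquad\qquad\Dbar(M)+\{0,\bar f\}\quad\text{if }m=1.
\end{equation}
If $g\in O^+(L)$ preserves $\Delta_\Sigma$ and fixes $f$, then the element $w\in W_\Sigma$ with $wgC=C$ is a product of reflections in $\Pi\cap f^\perp$. We call $wg$ the \emph{correction} of $g$.

Let $R\subseteq f^\perp/\ZZ f\cong E_8$ be the root lattice spanned by $F$, and let $R'$ be its primitive closure. The group $R^\vee/R$ acts on $F$, simply transitively on the vertices of multiplicity one.

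\begin{lemma}\label{lem:translate}
Every element of the subgroup $\frac2m\cdot(R'^\vee/R)$ of $R^\vee/R$ is induced on $F$ by an element of $A_\Sigma$. If $F$ is a cycle of length at least three, then so is some reflection of this cycle.
\end{lemma}
\begin{proof}
Let $e\in f^\perp/\ZZ f$. The Eichler transformation attached to $f$ and $2e$ lies in $G_0$ and acts on $f^\perp$ by $y\mapsto y-2(y.e)f$. On the root system of $F$ it is the translation by the projection of $2e/m$ to $R^\vee$. Its correction acts on $F$ by the class of this projection. Since $E_8$ is unimodular, the projections of the vectors $e$ fill $R'^\vee$. For the last claim take the correction of $\id_U\oplus-\id_{U^\perp}\in G_0$, where $f\in U$.
\end{proof}

The next lemma is the first step of Vinberg's algorithm.

\begin{lemma}\label{lem:simple}
Suppose that $\Sigma\subseteq\bar f^\perp$. If $r\in\Delta_\Sigma$ satisfies $r.f=2$ and $r.t\geq0$ for all $t\in\Pi\cap f^\perp$, then $r\in\Pi$.
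\end{lemma}
\begin{proof}
The root $r$ is positive, and all simple roots have even product with $f$. So $r=r_0+z$, where $r_0\in\Pi$, $r_0.f=2$, and $z$ is a non-negative combination of $\Pi\cap f^\perp$. Both terms of $z.r+z.r_0=r^2-r_0^2=0$ are non-negative, so they vanish. Hence $z^2=0$ and $z\in\ZZ f$, and then $z.r=0$ gives $z=0$.
\end{proof}

\subsection{The nef cone}
We identify $S_Y$ with $L$.

\begin{theorem}[{\cite[Theorem 3.4]{BMS}}]\label{thm:BMS}
For every Enriques surface $Y$, in any characteristic, $G_0\subseteq G_Y$.
\end{theorem}

The set $\Sigma=\Dbar(Y)$ is closed. Since $G_Y$ preserves $\Delta(Y)$, Theorem~\ref{thm:BMS} and Lemma~\ref{lem:G0} give
\[\Delta(Y)=\Delta_\Sigma,\qquad W(Y)=W_\Sigma,\qquad G_\Sigma\subseteq G_Y.\]
The nef cone is a $\Sigma$-chamber with $\Pi=\R(Y)$, and its stabilizer in $G_Y$ is $\Aut^*(Y)$.

We also recall the following facts \cite[\S2.2, \S4.10]{CDL}. A nef cusp $f$ is the class of a half-fiber of a genus one fibration. The affine diagrams in $\R(Y)\cap f^\perp$ are its reducible fibers, and those with $m=1$ are the double ones. There are at most two double fibers. A non-reduced half-fiber, that is, one of type $\tD_n$ or $\tE_n$, exists only if $\operatorname{char}k=2$ and $Y$ is classical or supersingular. The fibration has two double fibers if $Y$ is classical, and one if $Y$ is supersingular.

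\section{Root invariants}\label{sec:types}
Connected closed sets are closely related to the vanishing lattices over $\FF_2$ classified by Janssen \cite{Ja}. For subsets of $V$ there is a short route through a theorem of McLaughlin \cite{Mc}: an irreducible subgroup of $\mathrm{Sp}_d(\FF_2)$, $d\geq8$, which is generated by transvections is $\mathrm{Sp}_d(\FF_2)$, $O^\pm_d(\FF_2)$, or a symmetric group $\mathfrak S_{d+1}$ or $\mathfrak S_{d+2}$ in its natural representation. In each of these groups the transvections form one conjugacy class.

\begin{proposition}\label{prop:classification}
A connected closed set $\sigma\subseteq V$ is of finite, affine or hyperbolic type.
\end{proposition}
\begin{proof}
We may assume $\#\sigma>1$. Suppose first that $\sigma^\perp$ contains the class of a cusp $f$. Then $\Delta_\sigma\cap f^\perp$ is irreducible, so $\sigma$ is one of the sets \eqref{eq:image}. If $m=1$ and $M$ is $D_n$ or $E_n$, then $\sigma$ is of affine type, since these lattices embed uniquely into $E_8$. If $m=1$ and $M=A_n$ has simple roots $a_1,\dots,a_n$, then $n\ge2$, and $\bar a_1,\dots,\bar a_n,\bar a_n+\bar f$ is a $D_{n+1}$ diagram generating $\sigma$. Here $D_3=A_3$.

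So in this last case, and for $m=2$, the set $\sigma$ is the bijective image of the positive roots of an irreducible root lattice $M_1$ of rank at most $9$, under a map $M_1/2M_1\to V$ which preserves $q$. Among the lattices $M$, only $A_7$ and $D_8$ have an even overlattice of even index. Hence the kernel is zero, or it has order two and $M_1$ is $A_7$ or $D_8$. In the latter case it is unique up to $O(M_1)$. By Witt's theorem $\sigma$ is of finite type.

Now suppose that $\sigma^\perp$ has no non-zero singular vector. Then it is zero, an anisotropic line or an anisotropic plane. So we may assume that the span $Z$ of $\sigma$ is the image of $U\oplus E_n$, with $n=8,7,6$ respectively. The set $\sigma$ injects into the symplectic space $Z/\operatorname{rad}Z$, of dimension $d=10,8,8$. The group $\Wbar(\sigma)$ acts irreducibly on this space, because a non-zero invariant subspace contains one, hence every, element of $\sigma$. Thus $\sigma$ corresponds to the set of all transvections of a group in McLaughlin's list.

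If this group is symmetric, then $Z$ is a quotient of the quadratic space $A_j/2A_j$ with $j\in\{d,d+1\}$. For $j=8$ this space is non-degenerate of plus type, for $j=9$ it has an anisotropic radical, and for $j=10,11$ its non-degenerate quotient is of minus type. Since $Z$ is of minus type for $n=6$ and of plus type for $n=8$, only $j=9$ remains, and $\sigma$ is of type $A_9$. If $n=7$ and the group were $O(q')$, then $\sigma$ would lie in the hyperplane $\{q=q'\}$ of $Z$, which is absurd. In the remaining cases $\sigma$ consists of all anisotropic vectors of $Z\setminus\operatorname{rad}Z$, so it is of type $T_n$.
\end{proof}

Every set of affine or hyperbolic type contains a $\hD_4$. A set of finite type does not: its closed subsets are root subsystems, and no irreducible simply laced root system has $24$ positive roots. Together with \eqref{eq:image} this proves the first two assertions of Proposition~\ref{prop:types}.

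\section{Facets modulo the $2$-congruence subgroup}\label{sec:plates}
Let $\sigma$ be a connected closed set, and let $N_\sigma$ be its stabilizer in $O(V)$.

\begin{definition}
A \emph{$\sigma$-plate} is a connected component of
\[H_r\setminus\bigcup\{H_t\mid t\in\Delta_\sigma,\ t.r=1\}\]
for some $r\in\Delta_\sigma$. We denote by $\Omega(\sigma)$ the set of $G_\sigma$-orbits of $\sigma$-plates.
\end{definition}

The group $N_\sigma$ acts on the set of $G_0$-orbits of $\sigma$-plates, and on $\Omega(\sigma)$. Suppose that $\sigma$ is a component of a closed set $\Sigma$. If $r\in\Pi$ has class in $\sigma$, then $C_r$ lies in a unique $\sigma$-plate. We call it the plate of $r$ and write $[r]\in\Omega(\sigma)$ for its orbit. If $t\in\Pi$ and $t.r=0$, then $H_t$ meets this plate. Hence
\begin{equation}\label{eq:orth}
s_t\text{ preserves the plate of }r\text{ whenever }r,t\in\Pi\text{ and }r.t=0.
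\end{equation}

\begin{proposition}\label{prop:plates}
Let $\Sigma$ be closed, and let $G_\Sigma\subseteq G\subseteq O^+(L)$ be a group whose image $\Gbar$ in $O(V)$ preserves $\Sigma$. Let $A$ be the stabilizer of $C$ in $G$. Then $r\mapsto[r]$ induces a bijection
\[\Pi/A\longrightarrow\Bigl(\coprod_\sigma\Omega(\sigma)\Bigr)\Big/\Gbar,\]
where $\sigma$ runs through the components of $\Sigma$.
\end{proposition}
\begin{proof}
Every facet of a $\Sigma$-chamber is $W_\Sigma$-equivalent to a facet of $C$. If $g\in G$ maps $C_r$ to $C_t$, then $g$ or $s_tg$ preserves $C$. So $\Pi/A$ is the set of $G$-orbits of facets of all $\Sigma$-chambers.

It remains to see that the facets in a given plate $p\subseteq H_r$ are equivalent. If $t\in\Delta_\Sigma\setminus\{\pm r\}$ and $H_t$ meets $H_r$, then $t.r\in\{0,\pm1\}$. If $t.r=\pm1$, then $\bar t$ lies in the component of $\bar r$, and $H_t$ misses $p$. Thus the mirrors which cut $p$ into facets are orthogonal to $H_r$. The reflection in such a mirror exchanges any two facets in $p$ which are adjacent along it.
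\end{proof}

\begin{lemma}\label{lem:perp}
Let $\Sigma=\sigma$ be connected, and let $r$ be a vertex of an affine diagram $F\subseteq\Pi$ which is neither $\tA_1$ nor $\tE_8$. Then $s_v$ fixes $[r]$ for every anisotropic $v\in\sigma^\perp$.
\end{lemma}
\begin{proof}
Let $mf$ be the null root of $F$. A root of class $v$ has even product with every root of $\Delta_\sigma$.

If $v.\bar f=0$, choose such a root $u$ in $f^\perp$. It is orthogonal to $F$. Otherwise it would be congruent modulo $f$ to plus or minus a vertex of $F$, and it would have odd product with a neighbor of that vertex. So the correction of $s_u$ fixes $F$ pointwise, and $s_v[r]=[r]$.

If $v.\bar f=1$, choose a root $u$ of class $v$ with $u.f=1$. Applying the affine Weyl group of $\Pi\cap f^\perp$, which fixes $v$, we may assume that $u.t\ge0$ for all $t\in\Pi\cap f^\perp$. These products are even. Hence $m=2$, and $u$ is orthogonal to all vertices of $F$ but one, which has multiplicity one. Since $R\neq E_8$, the group $R'^\vee/R$ is non-trivial. By Lemma~\ref{lem:translate} we can move $u$ by an element of $A_\sigma$ so that $u.r=0$.

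We claim that $h=u+2f$ lies in $C$. Write $t\in\Pi$ as $\alpha f+\beta(u+f)+t_0$ with $t_0$ orthogonal to $u$ and $f$. Then $t.f=\beta\geq0$ and $t.h=\alpha+\beta$. If $\beta=0$, then $t.h=t.u\ge0$. If $\beta>0$ and $t.h<0$, then $t^2\le2\alpha\beta\le-4$, which is absurd. This proves the claim. Now $h^2=2$ and $h^\perp=\ZZ u\oplus E_8$, so $s_u$ fixes $h$ and every root of $\Delta_\sigma\cap h^\perp$. Therefore $s_u$ preserves $C$, and it fixes $r$.
\end{proof}

\section{Chambers with finitely many facets}\label{sec:finite}
In this section $\sigma$ has one of the twelve types in Table~\ref{tab:graphs}. Let $\Sigma$ be the union of $\sigma$ and the anisotropic vectors of $\sigma^\perp$, except for type $T_7$, where we put $\Sigma=\sigma$. In all cases $N_\sigma$ preserves $\Sigma$. Let $\Gamma_\sigma\subseteq\Pi$ consist of the simple roots with class in $\sigma$. We write $T_{a,b,c}$ for the tree with three arms of $a,b,c$ vertices, the center being counted in each arm.

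\begin{table}[ht]
\begin{tabular}{lllp{7.2cm}l}
\toprule
$\sigma$ & $\Sigma\setminus\sigma$ & $\Pi$ & $\Gamma_\sigma$ & $F$\\
\midrule
$A_9$ & $A_1$ & VII & the line graph of the Petersen graph & $\tA_2$\\
$D_8'$ & $2A_1$ & III & a square, each edge replaced by two paths of length two & $\tD_4,\tD_6$\\
$D_9$ & $\emptyset$ & II & three squares $p_ix_iq_iy_i$ and edges $q_ip_{i+1}$, $i\in\ZZ/3\ZZ$ & $\tA_8$\\
$E_7$ & $A_2+A_1$ & V & the complete graph $K_4$, each edge subdivided once & $\tE_6$\\
$E_8$ & $A_1$ & I & an octagon with a leaf at each of two opposite vertices & $\tA_7$\\
$T_6$ & $A_2$ & $\tE_6+\tA_2$ & $T_{4,4,4}$ & $\tE_6$\\
$T_7$ & $\emptyset$ & $\tE_7+\tA_1^{(1)}$ & $T_{2,4,5}$, the end of its longest arm joined to both vertices of an $\tA_1$ & $\tA_1$\\
$T_8$ & $\emptyset$ & $\tE_8$ & $T_{2,3,7}$ & \\
$\hD_8$ & $\emptyset$ & $\tD_4+\tD_4$ & a path of five vertices with three leaves at each end & $\tD_8$\\
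$\hE_6$ & $A_3$ & Lemma~\ref{lem:Ehat} & $\tE_6$, the vertices of multiplicity one duplicated & $\tE_6$\\
$\hE_7$ & $2A_1$ & Lemma~\ref{lem:Ehat} & $\tE_7$, the vertices of multiplicity one duplicated & $\tE_7$\\
$\hE_8$ & $\emptyset$ & Lemma~\ref{lem:Ehat} & $\tE_8$, the vertex of multiplicity one duplicated & \\
\bottomrule
\end{tabular}
\medskip
\caption{The names in the third column are those of \cite{Ko} and \cite{KKM}. The last column is used in Proposition~\ref{prop:finite}.}\label{tab:graphs}
\end{table}

To duplicate some vertices of a graph means to replace each of them by two non-adjacent copies, which inherit its edges.

\begin{lemma}\label{lem:Ehat}
Let $\sigma$ be of type $\hE_n$. Then $\Pi$ is obtained from $\tE_n\sqcup\tA_{8-n}$ as follows. Duplicate the vertices $l_i\in\tE_n$ and $u_i\in\tA_{8-n}$ of multiplicity one, where $1\leq i\le9-n$, and call the new vertices $l_i'$ and $u_i'$. Then add double edges $l_iu_i'$ and $l_i'u_i$. For $n=8$ the vertices $u_i,u_i'$ are absent. The original $\tE_n$ has $m=1$, and replacing one $l_i$ by $l_i'$ gives an $\tE_n$ with $m=2$.
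\end{lemma}
\begin{proof}
Let $f$ be the cusp in the definition of $\hE_n$, and choose $C$ with $f$ in its closure. We have $\Sigma=\Dbar(E_n\oplus A_{8-n})+\{0,\bar f\}$. So $\Pi\cap f^\perp=\tE_n\sqcup\tA_{8-n}$, and both null roots equal $f$.

The glue group of $E_n\oplus A_{8-n}\subseteq E_8$ projects isomorphically onto both discriminant groups. Hence, for a suitable numbering, there are roots $t_i\in L$ with $t_i.f=t_i.l_i=t_i.u_i=1$ which are orthogonal to the rest of $\Pi\cap f^\perp$. For $i\neq j$ the number $-(t_i-t_j)^2$ is $\frac43+\frac23$ or $\frac32+\frac12$, so $t_i.t_j=-1$. Put
\[l_i'=l_i+2t_i+f,\qquad u_i'=u_i+2t_i+f.\]
These are roots in $\Delta_\Sigma$ with the stated products, and they are simple by Lemma~\ref{lem:simple}. The last assertion follows from $f-l_i+l_i'=2(t_i+f)$.

The roots found so far span $L\otimes\QQ$ and have products at most $2$. Each affine diagram among them is a component of a subdiagram of rank $8$ in the following list:
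\begin{align*}
n=6:&\quad\tE_6+\tA_2,\quad\tD_5+\tA_3,\quad\tD_6+2\tA_1;\\
n=7:&\quad\tE_7+\tA_1,\quad\tD_6+2\tA_1,\quad\tD_8;\\
n=8:&\quad\tE_8,\quad\tD_8.
\end{align*}
By Vinberg's criterion (\cite{Vi}, \cite[Theorem 1.9]{Ko}), the cone on which these roots are non-negative lies in the closure of $\Pos$. It therefore contains no root, and there is no further simple root.
\end{proof}

For $n=8$ this is the graph called $\tD_8$ in \cite{KKM}. For $n=6$ compare their type VIII.

\begin{lemma}\label{lem:table}
The sets $\Sigma\setminus\sigma$ and the graphs $\Pi$ and $\Gamma_\sigma$ are as in Table~\ref{tab:graphs}.
\end{lemma}
\begin{proof}
The graph $\Pi$ depends only on the $O(V)$-orbit of $\Sigma$. So for the first nine rows it suffices to find a surface with $\Dbar(Y)=\Sigma$ and to read off its dual graph. The first five rows list the root invariants and dual graphs of Kond\=o's complex surfaces \cite{Ko}; see also \cite[\S8.9]{DK}. Here $\sigma^\perp$ has $1,2,0,4,1$ anisotropic vectors respectively, so the root invariant is all of $\Sigma$.

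The next four graphs are dual graphs of surfaces in characteristic two whose nef cones have finite volume \cite[Theorem 1.4]{KKM}. The graph $\tE_6+\tA_2$ consists of $T_{4,4,4}$ and a triangle, joined to each other by double edges only. The tree contains $T_{3,3,4}$, which spans $U\oplus E_6$. Hence $\Dbar(Y)$ is of type $T_6+A_2$.

The other three graphs are connected by simple edges, and each contains a diagram $\tD_n$ or $\tE_n$ whose null root has product $1$ with some vertex. So $\Dbar(Y)$ is connected and not of finite type. By finiteness of the volume, the roots of $\Delta(Y)$ orthogonal to any cusp span a lattice of rank $9$. This leaves the types $\hD_8$, $\hE_8$, $T_7$ and $T_8$. The three graphs differ from one another and from the graph for $\hE_8$. The graph $\tE_8$ spans $L$, so it belongs to $T_8$. The graph $\tE_7+\tA_1^{(1)}$ contains $T_{2,4,5}$, which spans $U\oplus E_7$, so it belongs to $T_7$. Thus $\tD_4+\tD_4$ belongs to $\hD_8$.
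\end{proof}

\begin{proposition}\label{prop:finite}
Let $\sigma$ be as in Table~\ref{tab:graphs}. Then $\#\Omega(\sigma)=w(\sigma)$. Moreover:
\begin{enumerate}
\item If $\sigma$ is not of type $\hD_8$ or $\hE_7$, then $N_\sigma$ acts trivially on $\Omega(\sigma)$.
\item If $\sigma$ is of type $\hD_8$, then $A_\sigma$ has order two and reverses the path in $\Pi$.
\item If $\sigma$ is of type $\hE_7$, then every element of $N_\sigma$ which fixes the two anisotropic vectors $v,v'$ of $\sigma^\perp$ acts trivially on $\Omega(\sigma)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Proposition~\ref{prop:plates} gives $\Gamma_\sigma/A_\Sigma\cong\Omega(\sigma)/\Wbar(\Sigma\setminus\sigma)$. The vertices of $\Gamma_\sigma$ are also simple roots of the $\sigma$-chamber containing $C$. In every row with $\Sigma\ne\sigma$, each vertex lies on an affine subdiagram of $\Gamma_\sigma$ other than $\tA_1$ and $\tE_8$. One can take the diagrams in the last column, together with $\tD_8$ for the leaves in row $E_8$ and $\tE_7$ for those in row $T_6$. By Lemma~\ref{lem:perp} we get
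\[\Omega(\sigma)\cong\Gamma_\sigma/A_\Sigma.\]
By Proposition~\ref{prop:plates} again, (1) follows once we know that $A_\Sigma$ has the same orbits on $\Gamma_\sigma$ as the group of all isometries of $L$ preserving $\Gamma_\sigma$. We apply Lemma~\ref{lem:translate} to the diagrams $F$ of the last column.

\emph{Type $A_9$.} Every triangle can be rotated, and every edge lies on a triangle. There is one orbit.

\emph{Type $D_8'$.} The diagrams $\tD_4$ and $\tD_6$ have $m=2$, since $\sigma$ is of finite type, and they have $R=R'$. So the four ends of each are permuted transitively. In particular, the two branch vertices of each $\tD_6$ are exchanged. There are two orbits, distinguished by valency.

\emph{Type $D_9$.} Every $9$-cycle can be rotated by three steps, and reflected. There are two orbits, distinguished by valency.

\emph{Types $E_7$, $\hE_6$, $T_6$.} Every $\tE_6$ can be rotated. For $E_7$ this gives two orbits, distinguished by valency. For $\hE_6$ and $T_6$ it gives three and four orbits, distinguished by the distance from the center.

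\emph{Type $E_8$.} We obtain the half turn and a reflection of the octagon. They generate the symmetry group of $\Gamma_\sigma$, which has four orbits.

\emph{Type $T_7$.} The $\tA_1$ has $m=2$: the end of the longest arm has product $2$ with its null root, and product $1$ with the null root of the $\tE_7$ orthogonal to it. So its two vertices are exchanged. The graph has no other symmetry, and there are ten orbits.

\emph{Types $T_8$, $\hE_8$.} The first graph has no symmetry. The only symmetry of the second exchanges an $\tE_8$ with $m=1$ and one with $m=2$, so it does not preserve $L$. There are ten orbits.

\emph{Type $\hD_8$.} Here $\sigma^\perp$ is a plane, and $G_\sigma$ acts trivially on it. The three leaves at one end have distinct classes, whose pairwise sums are the three non-zero vectors of $\sigma^\perp$. Hence an element of $A_\sigma$ which does not reverse the path is trivial. Choose two leaves at each end whose classes have the same sum. Together with the path they form a $\tD_8$ with $m=2$, so $A_\sigma\neq1$. This proves (2), and there are six orbits.

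\emph{Type $\hE_7$.} Each of $l_1,l_1',l_2,l_2'$ is joined to a unique vertex outside $\Gamma_\sigma$. Color it by the class of that vertex, which is $v$ or $v'$. Then $l_i$ and $l_i'$ have different colors. So exactly one non-trivial symmetry of $\Gamma_\sigma$ preserves the colors, and it exchanges the two long arms. The group $A_\Sigma$ fixes $v$ and $v'$. It acts non-trivially on $\Gamma_\sigma$, because there is an $\tE_7$ with $m=2$. So there are six orbits, and (3) follows from Proposition~\ref{prop:plates}.
\end{proof}

\section{Orbits of rational curves}\label{sec:orbits}
\subsection{The remaining finite types}
Each finite type which is missing from Table~\ref{tab:graphs} is properly contained in $A_9$, $D_9$ or $E_7$.

\begin{proposition}\label{prop:ADE}
Let $\tau$ be of type $A_9$, $D_9$ or $E_7$, and let $\sigma\subsetneq\tau$ be closed and connected. Then $\#\Omega(\sigma)=1$.
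\end{proposition}
\begin{proof}
For $a\in\tau$ let $\tau_a$ be the largest component of $\tau\cap a^\perp$. It is of type $A_7$, $D_7$ or $D_6$ respectively. Its Weyl group permutes transitively the $8$, $14$ or $16$ triangles $\{a,b,a+b\}$ in $\tau$ which contain $a$.

We first check that, for $r\in\Gamma_\tau$, the closed set generated by the vertices of $\Gamma_\tau$ orthogonal to $r$ contains $\tau_{\bar r}$.
\begin{itemize}
\item For $A_9$, the complement of two adjacent vertices in the Petersen graph contains an $8$-cycle. This gives an $A_7$ diagram orthogonal to $r$.
\item For $D_9$ and $r=q_1$, the vertices $x_2,y_2,q_2,p_3,x_3,q_3,p_1$ form a $D_7$. For $r=x_1$, the connected graph formed by the other two squares contains an $A_6$ and a $D_4$, and no proper irreducible subsystem of $D_7$ contains both.
\item For $E_7$, a vertex of valency two is orthogonal to a $\tD_6$. A vertex of valency three is orthogonal to a hexagon, which each of its neighbors meets once. This hexagon has $m=1$, so it generates a set of type $D_6$.
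\end{itemize}
By \eqref{eq:orth}, the group $\Wbar(\tau_{\bar r})$ fixes the $G_0$-orbit of the $\tau$-plate of $r$. Every $\tau$-plate is the image of such a plate under an isometry preserving $\Delta_\tau$. Hence, for all $a\in\tau$, the group $\Wbar(\tau_a)$ fixes the $G_0$-orbit of every $\tau$-plate in a mirror of class $a$.

Since $\tau$ is connected, there are $a\in\sigma$ and $b\in\tau\setminus\sigma$ with $a.b=1$. Note that $a+b\notin\sigma$. Let $r$ be a root of class $a$, and let $p,p'\subseteq H_r$ be $\tau$-plates which are adjacent along $H_t$, where $t.r=1$. Choose $g\in O^+(L)$ such that $\bar g\in\Wbar(\tau_a)$ and $\bar g\bar t\in\{b,a+b\}$. Then neither $gt$ nor $g(r+t)$ lies in $\Delta_\sigma$, so $gp$ and $gp'$ lie in the same $\sigma$-plate. They are $G_0$-equivalent to $p$ and $p'$ respectively. It follows that all $\sigma$-plates in $H_r$ are $G_0$-equivalent. By Lemma~\ref{lem:G0}, the group $G_\sigma$ is transitive on $\Delta_\sigma$, and we are done.
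\end{proof}

\subsection{The case $\hD_n$}
Let $\tau$ be of type $\hD_8$. Then $Q=\tau^\perp$ is a totally singular plane, and $\tau$ is the set of anisotropic vectors of $Q^\perp$. The quadratic space $Q^\perp/Q$ is that of the even subsets of $\{1,\dots,8\}$ modulo complements, and its orthogonal group is $\mathfrak S_8$. So each $a\in\tau$ has a \emph{label} $\{i,j\}$, and the elements with this label form the coset $a+Q$. We obtain a homomorphism $\varphi\colon N_\tau\to\mathfrak S_8$ with $\varphi(s_a)=(i\,j)$, and we write $\varphi(g)$ for $\varphi(\bar g)$.

Let $\tau_J$ be the set of elements with label in $J\subseteq\{1,\dots,8\}$. It is of type $4A_1$ for $\#J=2$, of type $D_4$ for $\#J=3$, and of type $\hD_n$ for $\#J=n\geq4$.

The kernel of $\varphi$ on $\Wbar(\tau)$ is generated by the products $s_as_{a+x}$ with $a\in\tau$ and $x\in Q$. Indeed, these generate a normal subgroup, and the quotient is generated by the reflections of an $A_7$ diagram. We have $s_as_{a+x}=E(x,a)$, where
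\[E(x,a)(y)=y+(y.x)a+(y.a)x+q(a)(y.x)x\]
is the Eichler transformation. It satisfies $E(x,a)E(x,b)=E(x,a+b)$ for all $a,b\in Q^\perp$.

\begin{proposition}\label{prop:Dhat}
Let $\sigma$ be of type $\hD_n$ with $4\le n\le7$. Then $\#\Omega(\sigma)=\lfloor n/2\rfloor$, and $N_\sigma$ acts trivially on $\Omega(\sigma)$.
\end{proposition}
\begin{proof}
Let $C$ be a $\tau$-chamber, with $\Pi$ as in Table~\ref{tab:graphs}. Give the leaves at one end the height $1$, the vertices of the path the heights $2,\dots,6$, and the other leaves the height $7$. A path through all heights is an $A_7$ diagram, and leaves of equal height are congruent modulo $Q$. So we may assume that each vertex of height $h$ has label $\{h,h+1\}$. We take $\sigma=\tau_J$ with $J=\{9-n,\dots,8\}$.

\emph{Step 1: an invariant.} Every facet of a $\tau$-chamber is of the form $wC_r$ with $w\in W_\tau$ and $r\in\Pi$, and $(w,r)$ is unique up to replacing $w$ by $ws_r$. Put $I=\varphi(w)^{-1}(J)$. Picture $1,\dots,8$ as a row of beads, black at the positions in $I$ and white elsewhere. The facet lies on a mirror of $\Delta_\sigma$ if and only if the pair of beads at $\hgt(r)$ and $\hgt(r)+1$ is black. In this case we define its \emph{level} as
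\[\ell=\#\{i\in I\mid i\le\hgt(r)\}\in\{1,\dots,n-1\}.\]

The facets in the same mirror which are adjacent to $wC_r$ correspond to the vertices $t\neq r$ of $\Pi$.
\begin{itemize}
\item If $t.r=0$, the adjacent facet is $ws_tC_r$, and it lies in the same $\sigma$-plate. Passing to it exchanges two neighboring beads away from the pair, or changes nothing.
\item If $t.r=1$, the adjacent facet is $ws_ts_rC_t$. It lies in the same $\sigma$-plate if and only if the label of $t$ is not contained in $I$. Passing to it then moves a white bead to the other side of the pair.
\end{itemize}
So the level is constant on each $\sigma$-plate.

Suppose that $g\in O^+(L)$ and $\bar g\in N_\sigma\cap N_\tau$. Let $c\in W_\tau g$ be the element which preserves $C$. It preserves or reverses the heights, so $\varphi(c)$ is the identity or $i\mapsto9-i$. The facet $gwC_r=(gwc^{-1})C_{cr}$ has its black beads at $\varphi(c)(I)$. Its level is therefore $\ell$ or $n-\ell$, accordingly. By Proposition~\ref{prop:finite}(2), the second case occurs for some $g\in G_0$. Thus $\{\ell,n-\ell\}$ is an invariant of the elements of $\Omega(\sigma)$. It takes $\lfloor n/2\rfloor$ values and is preserved by $N_\sigma\cap N_\tau$.

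\emph{Step 2: the invariant is complete.} Every element of $\Omega(\sigma)$ is represented by a plate of level $\ell\geq n/2\ge2$. Fix a vertex $r_\ell$ of height $8-n+\ell$. By moving all white beads to the left, we find in this plate a facet $wC_{r_\ell}$ with $I=J$. For $\ell=n-1$, we reach the chosen leaf $r_\ell$ by letting a white bead pass the pair to the right and back. Now $\bar w$ lies in the stabilizer $K$ of $J$ in $\Wbar(\tau)$. So it suffices to show that $K$ fixes the element $\omega\in\Omega(\sigma)$ represented by $C_{r_\ell}$.

Let $B\subseteq\Wbar(\tau)$ be generated by the reflections in the vertices of height at most $8-n$. These are orthogonal to $r_\ell$, as $\ell\ge2$. By \eqref{eq:orth}, the group $K'=\Wbar(\sigma)(K\cap B)$ fixes $\omega$. Since $\varphi(B)$ is the symmetric group on $\{1,\dots,9-n\}$, we have $\varphi(K')=\varphi(K)$. Let $0\neq x\in Q$. Then $x=\bar l+\bar l'$ for two leaves of height $1$, so $E(x,\bar l)\in B$. By conjugation, for every label in $\{1,\dots,9-n\}$ there is an $a$ with this label such that $E(x,a)\in K\cap B$. These vectors $a$ and $\sigma$ together span $Q^\perp$. Hence $K'$ contains all $E(x,a)$ with $a\in Q^\perp$, and $K'=K$.

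\emph{Step 3: the action of $N_\sigma$.} We now know that $N_\sigma\cap N_\tau$ acts trivially. For $n\geq5$ we have $Q=\{x\mid\sigma+x=\sigma\}$, so $N_\sigma\subseteq N_\tau$. For $n=4$ the span of $\sigma$ has a totally singular radical of dimension three, and by Witt's theorem $N_\sigma$ permutes its seven planes transitively. So $N_\sigma\cap N_\tau$ has odd index in $N_\sigma$. As $\#\Omega(\sigma)=2$, the whole group acts trivially.
\end{proof}

\subsection{The case $\hE_7$}
Let $\operatorname{char}k=2$. We recall the normal form of Katsura and Sch\"utt \cite[Theorems 1.1, 1.2 and \S7]{KS}, after the substitution $t=1/s$. The quasi-elliptic fibrations on supersingular Enriques surfaces are the fibrations with generic fiber
\begin{equation}\label{eq:KS}
P(x,y):=y^2+\alpha y+sx^4+\beta sx^2+\gamma x=s^7.
\end{equation}
Here $\beta\in k$, and $\alpha,\gamma\in k[s]$ have degrees at most $1$ and $2$ and are not both zero. The double fiber lies over $s=\infty$. The reducible fibers lie over the zeros of
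\[D=s\alpha^6+s^2\alpha^4\beta^2+\gamma^4,\]
regarded as a binary form of degree $8$. Zeros of order $1$, $4$ and $6$ give fibers of type $\III$, $\I_0^*$ and $\I_2^*$. The curve of cusps is the point at infinity of \eqref{eq:KS}. The functions with at most a simple, respectively double, pole there and no other poles have the bases $1,x$ and $1,x,x^2,y$ over $k(s)$.

\begin{proposition}\label{prop:E7hat}
If $\Dbar(Y)$ has a component $\sigma$ of type $\hE_7$, then $\Gbar_Y$ fixes the two anisotropic vectors $v,v'$ of $\sigma^\perp$. At most one of them lies in $\Dbar(Y)$.
\end{proposition}
\begin{proof}
The set $\sigma+v$ consists of non-zero singular vectors and is a single orbit under $\Wbar(\sigma)$ and under $W(Y)$. Choose a nef cusp $f$ with $\bar f=a+v$ and $a\in\sigma$. Then $\sigma\cap\bar f^\perp=\sigma\cap a^\perp$ consists of a $\hD_6$ and the two isolated points $\bar f+v$ and $\bar f+v'$. So the fibration of $f$ has a half-fiber of type $\I_2^*$ and two fibers of type $\tA_1$. If $v$ and $v'$ were both in $\Dbar(Y)$, all three fibers would be double. This proves the second claim.

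Suppose that $g\in G_Y$ exchanges $v$ and $v'$. By Lemma~\ref{lem:G0} we can multiply $g$ by an element of $G_\sigma$ so that it fixes $f$. Passing to the correction, we may assume that $g$ is an automorphism. It fixes the $\I_2^*$ fiber and exchanges the other two reducible fibers. So it acts on the base as an involution. The characteristic is two, so this involution has only one fixed point. Hence there is only one double fiber, and $Y$ is supersingular. In characteristic two no rational elliptic surface has reducible fibers $\tD_6+2\tA_1$ (see Lang's list in \cite[\S2.4]{KKM}). Therefore the fibration is quasi-elliptic, and it is given by \eqref{eq:KS} with $\deg D=2$.

It follows that $\alpha,\beta,\gamma$ are constants and $\alpha\beta\neq0$. Put $c=\alpha/\beta$. The two finite zeros of $D$ differ by $c^2$, so $g^*s=s+c^2$. Set $x_1=g^*x$ and $y_1=g^*y+cx_1^2$. Since $\alpha c=\beta c^2$, pulling back \eqref{eq:KS} gives
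\[P(x_1,y_1)=(s+c^2)^7.\]
As $g$ preserves the curve of cusps, we have $x_1=\lambda x+\xi$ and $y_1=\mu y+\nu x^2+\kappa x+\eta$, with coefficients in $k(s)$ and $\mu\ne0$. The last equation is then $\mu^2$ times \eqref{eq:KS}. The coefficient of $y$ shows that $\mu=1$, and the constant term gives
\begin{equation}\label{eq:obstruction}
P(\xi,\eta)=(s+c^2)^7+s^7=c^2s^6+c^4s^5+c^6s^4+c^8s^3+\cdots+c^{14}.
\end{equation}

We claim that $\xi$ and $\eta$ are polynomials. For $e\in k$ and $\zeta=\eta+e\xi^2$ we have
\[P(\xi,\eta)=(\zeta^2+\alpha\zeta)+\bigl((s+e^2)\xi^4+(\beta s+\alpha e)\xi^2+\gamma\xi\bigr).\]
If $\xi$ had a pole of order $j>0$ at $s=e^2$, the second bracket would have a pole of odd order $4j-1$, which the first cannot cancel. So $\xi$ is a polynomial, and then so is $\eta$. The same parity argument at infinity gives $\deg\xi\le1$ and $\deg\eta\le3$.

Let $\xi_1$ be the coefficient of $s$ in $\xi$, and $\eta_3$ that of $s^3$ in $\eta$. The terms $s^6$ and $s^5$ of \eqref{eq:obstruction} give $\eta_3=\xi_1=c$. The term $s^3$ then gives
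\[c^8=\alpha\eta_3+\beta\xi_1^2=\alpha c+\beta c^2=0,\]
a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We apply Proposition~\ref{prop:plates} with $\Sigma=\Dbar(Y)$ and $G=G_Y$. The orbits in question correspond to the orbits of $\Gbar_Y\cap N_\sigma$ on $\Omega(\sigma)$. By Propositions~\ref{prop:classification}, \ref{prop:finite}, \ref{prop:ADE} and~\ref{prop:Dhat}, this set has $w(\sigma)$ elements, and the action is trivial except possibly for the types $\hE_7$ and $\hD_8$.

For $\hE_7$ it is trivial by Propositions~\ref{prop:finite}(3) and~\ref{prop:E7hat}. For $\hD_8$ we have $\Dbar(Y)=\sigma$, so $Y$ has the dual graph $\tD_4+\tD_4$. Every such surface has automorphism group $(\ZZ/2\ZZ)^3$, with numerically trivial subgroup $(\ZZ/2\ZZ)^2$; see \cite[Theorem 1.4]{KKM} together with \cite[Theorem 1.3 and the paragraph after it]{KS}. Hence $\Aut^*(Y)$ has order two and equals $A_\sigma$. So there are six orbits. \qed

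\section{Examples and the optimal bound}\label{sec:bound}
\subsection{Existence of the new types}
We finish the proof of Proposition~\ref{prop:types}. By the proof of Lemma~\ref{lem:table}, surfaces of \cite{KKM} realize $T_6$, $T_7$, $T_8$ and $\hD_8$. The same argument shows that their surfaces with graph $\tD_8$ realize $\hE_8$. For the other six types we use \eqref{eq:KS}, with the following coefficients.
\begin{center}
\begin{tabular}{lllll}
\toprule
$(\alpha,\beta,\gamma)$ & $D$ & reducible fibers & $\sigma\cap\bar f^\perp$ & $\sigma$\\
\midrule
$(1,0,s^2)$ & $s^8+s$ & $8\times\III$ & $8A_1$ & $\hD_4$\\
$(s,0,s^2+s)$ & $s^4(s^4+s^3+1)$ & $\I_0^*,\ 4\times\III$ & $D_4+4A_1$ & $\hD_5$\\
$(s,1,s^2)$ & $s^6(s^2+s+1)$ & $\I_2^*,\ 2\times\III$ & $D_6+2A_1$ & $\hE_6$\\
$(1,0,s)$ & $s^4+s$ & double $\I_0^*,\ 4\times\III$ & $\hD_4+4A_1$ & $\hD_6$\\
$(0,0,s)$ & $s^4$ & double $\I_0^*,\ \I_0^*$ & $\hD_4+D_4$ & $\hD_7$\\
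$(1,1,0)$ & $s^2+s$ & double $\I_2^*,\ 2\times\III$ & $\hD_6+2A_1$ & $\hE_7$\\
\bottomrule
\end{tabular}
\end{center}
Here $f$ is the half-fiber and $\sigma$ is the component containing the class of the curve of cusps $t$. This curve is a smooth rational bisection, and it meets every fiber in a singular point. So it has product $1$ with some component of each reducible fiber. This gives the fourth column.

The component $\sigma$ is not of finite type. In the last three rows this is clear. For the others, suppose that two diagrams $\tD_4$, or two diagrams $\tE_6$, differ only in one end, and that these two ends are disjoint curves. Then their null roots have product $2$, so one of them is a half-fiber. In the first two rows there is such a pair of diagrams $\tD_4$ with center $t$. In the third row, if $t$ meets the middle component of $\I_2^*$, that component is the center of such a pair of diagrams $\tE_6$. Otherwise $t$ meets a branch component. This is then the center of a $\tD_4$ which the other branch component meets once.

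It remains to compare the fourth column with the disconnected hyperplane sections of the affine and hyperbolic types. For $\hD_n=\tau_J$, a linear form which is non-zero on $Q$ has a connected section, and the other sections are $\tau_{J_1}\cup\tau_{J_2}$ with $J=J_1\sqcup J_2$. The disconnected sections of $E_6,E_7,E_8$ are $A_5+A_1$, $D_6+A_1$, $E_7+A_1$. Hence those of $\hE_6,\hE_7,\hE_8$ are $D_6+2A_1$, $\hD_6+2A_1$, $\hE_7+2A_1$. The proper sections of $T_6$ are $\hE_6$ and $E_7+A_1$, so every section of a hyperbolic type contains an $E_6$. This determines the last column. \qed

\subsection{The upper bound}
We turn to Corollary~\ref{cor:bound}. Let $S$ be the set of isolated points of $\Dbar(Y)$. For each other component $\sigma$, let $2h(\sigma)$ be the rank of the bilinear form on its span, and put $H=\sum h(\sigma)\le5$.

\begin{lemma}\label{lem:isolated}
For $H=0,1,2,3,4,5$ we have $\#S\le7,5,4,2,1,0$ respectively.
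\end{lemma}
\begin{proof}
The bilinear form vanishes on the span of $S$, and this span is orthogonal to a non-degenerate subspace of dimension $2H$. So it has dimension at most $5-H$, and $q$ is linear on it. Thus $S$ lies in an affine space of dimension at most $4-H$. This settles $H\ge2$.

Let $x$ be the difference of two distinct points of $S$. It is singular and fixed by $W(Y)$, so it is the class of a nef cusp. By \eqref{eq:image}, each pair in $S$ with difference $x$ gives a half-fiber of type $\tA_1$ of this fibration. Hence each difference occurs for at most two pairs. For $H=1$ we get $\binom{\#S}{2}\le14$, so $\#S\le5$.

Let $H=0$, and suppose that $S$ contains eight points. They form $28$ pairs with at most $15$ differences, so at least $13$ differences occur twice. Two pairs with the same difference form an affine plane, and a plane accounts for three differences. So the eight points contain at least five planes. No pair lies in two planes, since its difference would then occur three times. This requires $30$ pairs, a contradiction.
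\end{proof}

If all components are of finite type, then $w(\sigma)\le h(\sigma)$ for each one which is not a point. So there are at most $H+\#S\le7$ orbits.

Now let $\sigma$ be a component which is not of finite type. The other components are orthogonal to a $\hD_4\subseteq\sigma$. On the orthogonal complement of a $\hD_4$ the bilinear form has rank two, and its radical is totally singular. So either all other components are points, or there is just one other component, which has $h=1$ and weight at most $2$. For $\sigma$ of type $\hD_4,\hD_5,\hD_6,\hD_7,\hE_6,T_6$ the pair $(h,w)$ is
\[(1,2),\quad(2,2),\quad(2,3),\quad(3,3),\quad(3,3),\quad(4,4).\]
With Lemma~\ref{lem:isolated} we get at most $7$ orbits in both cases. For $\hD_8$ there are $6$ orbits. For $\hE_7$ there are at most $7$, by Proposition~\ref{prop:E7hat}.

In the remaining cases $\Dbar(Y)$ is $T_8$, $\hE_8$, $T_7$ or $T_7+A_1$, and there are $10$, $10$, $10$ or $11$ orbits. We have seen that the first three correspond to the graphs $\tE_8$, $\tD_8$ and $\tE_7+\tA_1^{(1)}$. The graph $\tE_7+\tA_1^{(2)}$ contains $T_{2,4,5}$ and a vertex all of whose products are even, so it corresponds to $T_7+A_1$.

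\subsection{Seven orbits}
In characteristic two consider the classical Enriques surface
\[y^2+t^2y=tx^4+t^3x^2+t^3(1+t)^4\]
of \cite[Theorem 1.1]{KS}. Its double fibers lie over $0$ and $\infty$, and its Jacobian has discriminant $t^2+t$. So it has a double $\I_2^*$, a double $\III$ and a simple $\III$, and $\Dbar(Y)\cap\bar f^\perp=\hD_6+3A_1$. The component of the curve of cusps contains the $\hD_6$ and at least two of the three points. By the list of sections above, it is of type $\hE_7$ and misses the third point. So there are $6+1$ orbits. The next proposition completes the proof of Corollary~\ref{cor:bound}.

\begin{proposition}
Let $k$ be algebraically closed of characteristic $p\ne2$, and of transcendence degree at least five over its prime field. Then some Enriques surface over $k$ has exactly seven orbits of smooth rational curves.
\end{proposition}
\begin{proof}
Let $a_0,a_1,a_2,b_1,b_2\in k$ be algebraically independent, and let $J$ be the rational elliptic surface
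\[y^2=x(x^2+2ax+b),\qquad a=a_0+a_1u+a_2u^2,\quad b=b_1u+b_2u^2+2a_1a_2u^3+a_2^2u^4.\]
It has five fibers of type $\I_2$, over $\infty$ and the four zeros of $b$. The $2$-torsion section $(0,0)$ meets the non-identity component over each zero of $b$. By Ogg--Shafarevich theory \cite[Chapter 4]{CDL} there is an Enriques surface $Y$ with Jacobian $J$ and double fibers over $0$ and $\infty$. Let $f$ be the half-fiber, and let $\pi\colon X\to Y$ be the K3 cover, with covering involution $\epsilon$.

\emph{Seven classes.} The fiber components give a set $S\subseteq\Dbar(Y)$ of seven pairwise orthogonal vectors: $d,d+\bar f,d',d'+\bar f$ from the double fibers, and $c_1,c_2,c_3$ from the simple ones. A linear relation modulo $\bar f$ among $d,d',c_1,c_2,c_3$ must have length four, so there is at most one. The section $(0,0)$ is a divisor class of order two on the generic fiber of $Y$, and it yields such a relation. This relation involves $c_1,c_2,c_3$, because $Y$ and $J$ are isomorphic over the completed local ring of each simple fiber. After renaming, the subsets of $S$ with sum zero are therefore $\emptyset$,
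\[P_1=\{d,d+\bar f,d',d'+\bar f\},\qquad P_2=\{d,c_1,c_2,c_3\},\]
and the symmetric difference of $P_1$ and $P_2$. Note that $\#(P_1\cap P_2)=1$.

Let $S_-$ be the anti-invariant part of $\mathrm{NS}(X)$. By \cite[\S3]{BG}, the elements of $\Dbar(Y)$ correspond bijectively to the pairs $\pm v$ in $S_-$ such that $v^2=-4$ and $(\pi^*r+v)/2\in\mathrm{NS}(X)$ for a root $r$ of the given class. Non-adjacent elements give orthogonal vectors. Let $v_i$ belong to $i\in S$. Then $\frac12\sum_{i\in P}v_i$ is integral if and only if $P\subseteq S$ has sum zero.

\emph{The Picard number.} Let $J'$ be the K3 surface obtained from $J$ by the base change $u=t^2$. It is the Jacobian of $X$. So it has the same Picard number $\rho$, and a divisor of fiber degree two on $X$ gives a rational map $X\dashrightarrow J'$ of degree four. If $p>0$, the Hasse invariant of $J'$ is the coefficient of $(xt)^{p-1}$ in $(x^3+2ax^2+bx)^{(p-1)/2}$. It is a non-zero polynomial in the five parameters, as one sees by putting $a=t^2$ and $b=0$. Hence $J'$ and $X$ are ordinary.

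A K3 surface which is ordinary or of characteristic zero has $20-\rho$ moduli when its N\'eron--Severi group is kept \cite[\S4]{LM}. It can therefore be defined over a field of transcendence degree at most $20-\rho$. The elliptic surface $J'$ has three moduli, namely the five parameters up to rescaling $t$ and $x$. So $\rho\le17$. It follows that $\rho=17$ and that the $v_i$ span $S_-\otimes\QQ$.

\emph{The root invariant is $S$.} A further element of $\Dbar(Y)$ would give a vector $v=\frac12\sum_{i\in P}\pm v_i$ with $\#P=4$. Then $P$ is one of $P_1,P_2$; let $P'$ be the other. The vector $v$ has even product with every element of $S_-$. But its product with $\frac12\sum_{i\in P'}v_i$ is $\pm1$. Thus $\Dbar(Y)=S$.

\emph{The Vinberg group fixes $S$.} Let $\Lambda=H^2(X,\ZZ_2(1))$, and let $T$ be the orthogonal complement of $\mathrm{NS}(X)$ in it. Since $T$ has odd rank, every automorphism of $X$ acts on it by $\pm1$. In characteristic zero this is \cite[Corollary 3.3.5]{Hu}. For $p>0$ it follows because all line bundles and automorphisms of an ordinary K3 surface extend to its canonical lift \cite[\S4]{Sr}. So an automorphism of $Y$ has a lift $g$ which is trivial on $T$. It satisfies $gv_i=\pm v_{gi}$.

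Let $\lambda$ be a linear form on $V$. As $\pi^*S_Y$ is primitive in the unimodular lattice $\Lambda$, there is a $z\in\Lambda$ with $z.v_i\equiv\lambda(i)\bmod2$ for all $i\in S$. The projection of $z-\epsilon z$ to the span of $S_-$ is $-\frac12\sum(z.v_i)v_i$. Hence
\[(g-1)(z-\epsilon z)=\tfrac12\sum_{i\in S}n_iv_i\in\Lambda,\qquad n_i\equiv\lambda(i)+\lambda(g^{-1}i)\pmod2.\]
So $P=\{i\mid n_i\text{ is odd}\}$ has sum zero. Its indicator function is the restriction of a linear form, so $P$ meets both $P_1$ and $P_2$ in an even number of points. Since $\#(P_1\cap P_2)=1$, this forces $P=\emptyset$. As $\lambda$ was arbitrary, $g$ fixes $S$ pointwise. So does $W(Y)$, and Theorem~\ref{thm:main} gives seven orbits.
\end{proof}

\end{document}
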